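# EXACTLY UNBIASED MULTIPLE IMPUTATION VARIANCE ESTIMATION IN MULTIVARIATE REGRESSION

Claude

*Autonomous unpublished manuscript*

The bias of Rubin's variance estimator is studied under the multivariate linear model, with a general pattern of missing values and independent errors of unknown form. The adjustment of the prior that removes the bias for one variable is shown to fail for two. We give a calibration of the imputed values that removes the bias exactly, for every number of imputations and with no asymptotic loss of efficiency. The calibration requires a trace inequality on the covariates, and this inequality is shown to be sharp.

**1. Introduction.** In multiple imputation [Rubin (1987)], several completed versions of a data set are released, and the analyst combines ordinary complete-data results by a fixed formula. We ask when this formula can be made exactly unbiased. The setting is the model

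$$y_i=\beta'x_i+e_i,\qquad i=1,\dots,n,\tag{1}$$

where $y_i\in\mathbb R^q$, the $x_i\in\mathbb R^p$ are fixed and $\beta$ is $p\times q$. The $e_i$ are independent, with mean zero and finite second moments. Unless otherwise stated, their distributions are unknown and may differ between units.

Let $I_j$ be the set of units for which variable $j$ is missing. These sets are held fixed, which covers response mechanisms that depend only on the covariates. We assume the following for each variable $j$.

(R) The vectors $x_i$, $i\notin I_j$, span $\mathbb R^p$, and still do so after any one of them is deleted.

Let $X$ and $Y$ have rows $x_i'$ and $y_i'$. Write $G=X'X$, $G_I=\sum_{i\in I}x_ix_i'$ and $H=I_n-XG^{-1}X'$, and let $\hat\beta(Y)=G^{-1}X'Y$ and $\hat\Sigma(Y)=Y'HY/(n-p)$. The parameter of interest is $\theta=\operatorname{vec}(\beta_J)$, the coefficients of a set $J$ of variables. Any other variables are auxiliary. The complete-data analysis is

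$$\hat\theta(Y)=\operatorname{vec}\hat\beta_J(Y),\qquad \hat V(Y)=\hat\Sigma_{JJ}(Y)\otimes G^{-1}.\tag{2}$$

An *imputation method* is any rule that uses the observed data and random numbers to produce matrices $Y^*_{(1)},\dots,Y^*_{(M)}$, $M\ge2$, that agree with $Y$ on the observed cells. Let $\hat\theta_M$ and $B_M$ be the sample mean and sample covariance matrix of the $\hat\theta(Y^*_{(k)})$, and let $W_M$ be the mean of the $\hat V(Y^*_{(k)})$. Rubin's variance estimator is

$$\hat V_M=W_M+(1+M^{-1})B_M .$$

We call a method *exact* if the imputed values have finite second moments and

$$E(\hat\theta_M)=\theta,\qquad E(\hat V_M)=\operatorname{Var}(\hat\theta_M)\tag{3}$$

for every $\beta$ and every error distribution under consideration.

For $q=1$ and i.i.d. normal errors, Schenker and Welsh (1988) proved (3) asymptotically for Bayesian imputation. Kim (2004) found the finite sample bias, and showed that the method becomes exact when two degrees of freedom are added to the posterior of the error variance. Other univariate exact results are in Kim (2002) and von Hippel (2013). For bivariate normal data, von Hippel (2016) approximated the bias of the completed-data variance and noted that Kim's prior does not remove all the biases. Robins and Wang (2000), Kim, Brick, Fuller and Kalton (2006) and Bjørnstad (2007) correct the variance estimator by changing the analyst's formula. We keep the formula. We know of no earlier exact method for several variables with different missing sets.

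The answer is governed by

$$\tau(I)=\operatorname{trace}(G_I^{-1}G),\tag{4}$$

with $\tau(I)=\infty$ if $G_I$ is singular. This quantity does not increase as $I$ grows. When $G_I=(|I|/n)G$, the inequality $\tau(I)<n$ says simply that $|I|>p$.

Section 2 gives the exact bias of Kim's method for two variables. Section 3 constructs an exact method under (1) whenever $\tau(I_j)<n$ for all $j\in J$, and proves a converse. Section 4 shows that the method can be made asymptotically efficient. Section 5 identifies patterns for which no exact method exists, and settles the case of a mean vector completely. Section 6 treats uncongenial analyses and fully observed variables, and Section 7 lists what remains open.

**2. Finite sample bias with two variables.** Let $q=2$, $J=\{2\}$ and let the errors be i.i.d. $N(0,\Sigma)$ with $\Sigma$ nonsingular. Variable 1 is complete, and variable 2 is observed on the first $r$ units, where $p+2<r<n$. Put $G_r=\sum_{i\le r}x_ix_i'$ and $\sigma^2=\operatorname{Var}(e_{i2}\mid e_{i1})$.

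Consider Bayesian regression imputation of variable 2 from $(x_i,y_{i1})$, with a flat prior on the coefficients. The error variance is drawn as the respondents' residual sum of squares divided by a $\chi^2_\nu$ variable, $\nu>2$. Let $\lambda=(r-p-1)/(\nu-2)$. Kim's adjustment is the choice $\lambda=1$.

THEOREM 2.1. *Let $a=(r-p-1)/(r-p-2)$ and $\Delta=G_r^{-1}-G^{-1}$. Then $\hat\theta_M$ is unbiased,*

$$\operatorname{Var}(\hat\theta_M)=\Sigma_{22}G^{-1}+a(1+M^{-1}\lambda)\sigma^2\Delta,\tag{5}$$

*and*

$$E(\hat V_M)-\operatorname{Var}(\hat\theta_M)=a(\lambda-1)\sigma^2\Big\{\Delta+\frac{n-r}{n-p}G^{-1}\Big\}+\frac{2(n-r)\sigma^2}{(n-p)(r-p-2)}G^{-1}.\tag{6}$$

The proof is in Appendix A.

The first term of (6) is $a$ times the univariate bias in Kim (2004). The second term does not involve the prior. Hence no choice of $\lambda$ is exact unless $G_r$ is proportional to $G$. For $n=20$, $r=8$, $p=2$, $M=5$, $G_r=(r/n)G$ and diagonal $\Sigma$, Kim's adjustment leaves a relative bias of about 10%.

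**3. A calibration.** We start from any *base method*, meaning one whose imputations have finite second moments and are i.i.d. given the observed data. Its imputed values are then shifted. Shifting imputed values to reproduce a chosen point estimate is the calibrated imputation of Beaumont (2005). Altering the data so that a standard variance formula applies is an idea found in Kim (2001). Here one set of imputations has to serve both purposes exactly.

For the moment, let $\hat\theta$ be any linear function of $Y$ with values in $\mathbb R^d$. Let $\hat V$ be any homogeneous quadratic function whose values are nonnegative definite $d\times d$ matrices. Suppose that $S$ is a linear map from $\mathbb R^d$ to matrices that vanish on the observed cells, with $\hat\theta(St)=t$. Define a linear map $\mathcal L$ on symmetric matrices by $\mathcal L(tt')=\hat V(St)$. Thus random shifts with covariance $N$ add $N$ to the variance of $\hat\theta$ and $\mathcal LN$ to the mean of $\hat V$. We require that

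$$\mathcal LN_0\preceq\rho N_0\quad\text{for some }N_0\succ0\text{ and }\rho<1.\tag{7}$$

Let $\delta$ and $\tilde V$ be functions of the observed data such that

$$E(\delta)=\theta,\qquad E(\tilde V)=\operatorname{Var}(\delta).\tag{8}$$

The symmetric matrix $\tilde V$ may be indefinite. The method has four steps.

[C1] Draw $M+1$ base imputations $Y^0_{(0)},\dots,Y^0_{(M)}$ and center them:
$$Y^c_{(k)}=Y^0_{(k)}+S\{\delta-\hat\theta(Y^0_{(k)})\}.$$

[C2] Solve $A+\mathcal LA=\tilde V-\hat V(Y^c_{(0)})$ for $A$. Let $s\ge0$ be the smallest number for which
$$\Psi=A+s(N_0-\mathcal LN_0)$$
is nonnegative definite, and put $U=s(N_0+\mathcal LN_0)$.

[C3] Draw $u\sim N(0,U)$ once, and draw $v_1,\dots,v_M\sim N(0,\Psi)$, all independently.

[C4] Release $Y^*_{(k)}=Y^c_{(k)}+S(u+v_k)$ for $k=1,\dots,M$.

The shared draw $u$ resembles the outer draw of nested imputation [Rubin (2003)]. It is zero unless $A$ has a negative eigenvalue.

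LEMMA 3.1. *Under* (7) *and* (8), *the method* [C1]–[C4] *is well defined and exact for every $M\ge2$. Moreover, $E(\hat\theta_M\mid\text{observed data})=\delta$, and*

$$E(B_M)=E(\Psi),\qquad \operatorname{Var}(\hat\theta_M)=\operatorname{Var}(\delta)+E(U)+M^{-1}E(\Psi).\tag{9}$$

For the analysis (2), write $t=(t_j)_{j\in J}$ with $t_j\in\mathbb R^p$. We take

$$(St)_{ij}=x_i'G_{I_j}^{-1}Gt_j\quad(j\in J,\ i\in I_j),\qquad N_0=I_{|J|}\otimes G^{-1},\tag{10}$$

with all other entries of $St$ equal to zero. The next theorem is our main result.

THEOREM 3.1. *Assume model* (1), *condition* (R) *and the analysis* (2).

(a) *Suppose that*

$$\tau(I_j)<n\quad\text{for every }j\in J.\tag{11}$$

*Then for every base method and every pair $(\delta,\tilde V)$ satisfying* (8), *the method* [C1]–[C4] *with* (10) *is exact for all $M\ge2$. In particular, every linear unbiased estimator of $\theta$ is the conditional mean of $\hat\theta_M$, given the observed data, under some exact method.*

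(b) *Suppose that each $j\in J$ is observed together with some other variable on a unit with $x_i\ne0$. If the last statement of* (a) *holds for some $M\geq 2$, then* (11) *holds.*

Both results are proved in Appendix B.

The pattern need not be monotone, and part (a) needs no complete cases. The errors need not be normal or have equal covariances, although the analyst continues to use the classical formula (2). Part (b) ranges over all imputation methods, so the constant $n$ in (11) is not an artifact of the construction.

For linear $\delta$, a suitable $\tilde V$ is the leave-out estimator of Kline, Saggio and Sølvsten (2020). Let $y_i^o=P_iy_i$ be the observed part of $y_i$, and let $Z_i=P_i\otimes x_i'$, so that $E(y_i^o)=Z_i\operatorname{vec}\beta$. Let $b_{(-i)}$ estimate $\operatorname{vec}\beta$ by least squares, one variable at a time, from the observed values of the units other than $i$. If $\delta=\sum_iL_iy_i^o$, then

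$$\tilde V=\operatorname{sym}\sum_iL_iy_i^o(y_i^o-Z_ib_{(-i)})'L_i'\tag{12}$$

is unbiased for $\operatorname{Var}(\delta)$, because $b_{(-i)}$ is unbiased and independent of $y_i$. Here $\operatorname{sym}A=(A+A')/2$.

**4. Efficiency.** Exactness would be of little use if it were obtained by inflating the variance. An efficient $\delta$ needs estimated weights, so it is nonlinear, and (8) is no longer immediate. We use three-way cross-fitting, as in Newey and Robins (2018), with the folds arranged in a cycle.

Divide the units into fixed folds $F_1,F_2,F_3$, indexed modulo 3. Suppose that in each fold, for each variable, the covariates of the respondents span $\mathbb R^p$. Let $b_l$ be the variable-by-variable least squares estimator of $\operatorname{vec}\beta$ from $F_l$.

Let $K_l$ be the pairwise residual covariance matrix computed from $F_{l+1}$. Its $(j,h)$ entry uses the units observing both variables and is divided by their residual degrees of freedom. Replace $K_l$ by the identity if it is undefined, is not positive definite or has condition number above $c_n$, where $c_n\ge1$, $c_n\to\infty$ and $c_n=O(n^{1/4})$.

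Write $\theta=D\operatorname{vec}\beta$. For $i\in F_l$, define

$$L_i=\tfrac13D\Big\{\sum_{m\in F_l}Z_m'(P_mK_lP_m')^{-1}Z_m\Big\}^{-1}Z_i'(P_iK_lP_i')^{-1},$$

and put

$$\delta=\sum_iL_iy_i^o,\qquad \tilde V=\operatorname{sym}\sum_{l=1}^3\sum_{i\in F_l}L_i(y_i^o-Z_ib_{l+1})(y_i^o-Z_ib_{l+2})'L_i'.\tag{13}$$

The following conditions are used only for the limit as $n\to\infty$, with $p$, $q$ and $M$ fixed.

[A1] The $x_i$ are bounded. The $e_i$ are i.i.d., with covariance $\Sigma\succ0$ and finite fourth moments.

[A2] For each set $o$ of variables and each fold, $3/n$ times the sum of $x_ix_i'$ over the units of the fold observing exactly $o$ converges to a limit $Q_o$ common to the folds. Also, $\sum_{o\ni j,h}Q_o\succ0$ for all $j,h$, and $\sum_{o\not\ni j}Q_o\succ0$ for $j\in J$.

[A3] Under the base method, $\hat\beta(Y^0)\to\beta$ in $L^2$ and $\hat\Sigma(Y^0)\to\Sigma$ in $L^1$.

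Let $V_{\rm com}=\Sigma_{JJ}\otimes G^{-1}$. Let $V_{\rm obs}$ be the variance of the generalized least squares estimator of $\theta$ from the observed data with $\Sigma$ known. For normal errors, $V_{\rm obs}$ is the information bound.

THEOREM 4.1. *The pair* (13) *satisfies* (8) *under model* (1), *so that* [C1]–[C4] *is exact whenever* (11) *holds. Under* [A1]–[A3], *condition* (11) *holds for large $n$, $P(s>0)\to0$, $nE\|W_M-V_{\rm com}\|\to0$ and*

$$\operatorname{Var}(\hat\theta_M)=V_{\rm obs}+M^{-1}(V_{\rm obs}-V_{\rm com})+o(n^{-1}).\tag{14}$$

*Under* [A1] *and* [A2], *one base method satisfying* [A3] *imputes each unit of $F_l$ from the conditional normal distribution with coefficients $b_{l+1}$ and covariance $K_l$.*

The proof is in Appendix C.

Formula (14) is the multivariate form of the variance formula in Kim (2004) with $\lambda=1$. Exactness therefore costs nothing to first order, and with probability tending to one the shared draw is not used. If the base method is $\sqrt n$-consistent, the calibration moves each imputed value by $O_p(n^{-1/2})$.

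**5. Patterns with no exact method.** Theorem 3.1(b) prescribes the point estimator. In this section it is left free.

THEOREM 5.1. *Consider the analysis* (2) *and any $M\ge2$.*

(a) *Assume* (R). *If $I_j\ne I_h$ and $\tau(I_j\cup I_h)>n$ for some $j,h\in J$, then no method is exact, even if the errors are required to be i.i.d.*

(b) *Assume* (R) *and $p\ge2$. No method whose imputations are i.i.d. given the observed data is exact under* (1).

(c) *If* (R) *fails for some $j\in J$, then no method is exact under* (1).

Theorems 3.1(a) and 5.1(a) give a dichotomy for a set $I$ of units. If $\tau(I)<n$, an exact method exists whenever all variables in $J$ are missing at least on $I$. If $\tau(I)>n$, none exists when their missing sets lie within $I$ and are not all equal. Kim's univariate theorem needs no lower bound on the amount of missing data, but for two or more variables such a bound is unavoidable. Parts (b) and (c) show that a shared draw and condition (R) are also needed under (1).

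For a vector of means there is a complete classification.

THEOREM 5.2. *Let $p=1$, $x_i=1$ and $J=\{1,\dots,q\}$. Suppose that every variable is observed at least twice and that some value is missing. An exact method exists if and only if every variable has a missing value. The same criterion holds when the errors are required to be i.i.d.*

Both theorems are proved in Appendix D.

**6. Extensions.** Theorem 4.1 of Kim (2004) treats a general linear estimator with an unbiased quadratic variance estimator, under the congeniality condition of Meng (1994). Lemma 3.1 uses neither congeniality nor unbiasedness of $\hat V$.

COROLLARY 6.1. *Assume* (1) *and* (R). *Let $\hat\theta$ be any real linear function of $Y$, let $\theta=\hat\theta(X\beta)$ and let $\hat V$ be any nonnegative quadratic form. If $\hat\theta(\eta)^2>\hat V(\eta)$ for some matrix $\eta$ that vanishes on the observed cells, then an exact method exists for this analysis.*

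Indeed, (7) holds with $St=t\eta/\hat\theta(\eta)$ and $N_0=1$, and (8) holds for any linear unbiased $\delta$ with (12). For a domain mean with its usual variance estimator, take $\eta$ to be the indicator of the missing cells in the domain. The condition then holds as soon as two values in the domain are missing. In uncongenial problems the shared draw may increase the variance to first order.

A fully observed variable cannot belong to $J$ in Theorem 3.1(a), and Theorem 5.2 shows that this restriction is real. It can be lifted under normality.

THEOREM 6.1. *Let the errors be i.i.d. $N(0,\Sigma)$, with $\Sigma\succ0$ unknown. Let $J$ be the set of incomplete variables, and let $q_0=q-|J|$. Assume* (R), (11) *and $|I_j|\ge p+q_0+2$ for $j\in J$. Then there is a method that is exact for the whole of $\operatorname{vec}\beta$. It can be chosen so that the limit statements of Theorem* 4.1 *hold under* [A1] *and* [A2].

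The proof is in Appendix E.

**7. Discussion.** The finite sample unbiasedness found by Kim (2004) extends to multivariate data with general missing patterns and general independent errors, and it is compatible with asymptotic efficiency. The extension changes the imputations and leaves the analyst's formula alone. The imputations are not posterior draws, and they are calibrated for a specified linear analysis.

Some questions remain. For general covariates, we have not decided whether some exact method, with an unprescribed point estimator, exists for the patterns that violate (11) but fall outside Theorem 5.1(a). Response mechanisms that depend on observed outcomes are not covered. Finally, an unbiased variance estimator does not by itself give exact coverage, and we make no claim about coverage in finite samples.

## APPENDIX A

PROOF OF THEOREM 2.1. Write $Y_2=X\alpha+\gamma Y_1+\varepsilon$ and condition on $Y_1$. Let $\tilde X=(X,Y_1)$, let $\tilde X_r$ be its first $r$ rows and put $\Omega=(\tilde X_r'\tilde X_r)^{-1}-(\tilde X'\tilde X)^{-1}$.

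We use Theorem 2.1 of Kim (2004), which holds for general $\lambda$ as in Section 3 of that paper. It states the following.

- The average of the completed-data coefficients $(\hat\alpha^*,\hat\gamma^*)$ is unbiased, with variance $\sigma^2\{(\tilde X_r'\tilde X_r)^{-1}+M^{-1}\lambda\Omega\}$.
- Their between-imputation variance has mean $\lambda\sigma^2\Omega$.
- The completed-data residual sum of squares has mean $\sigma^2\{n-p-1+(\lambda-1)(n-r)\}$.

Let $\hat\beta_1,T_n$ and $\hat\beta_{1r},T_r$ be the coefficients and residual sums of squares of $Y_1$ on $X$, for all units and for the respondents. Then $\hat\theta(Y^*)=\hat\alpha^*+\hat\gamma^*\hat\beta_1$. With $\Lambda=(I_p,\hat\beta_1)$, partitioned inversion gives

$$\Lambda(\tilde X'\tilde X)^{-1}\Lambda'=G^{-1},\qquad \Lambda\Omega\Lambda'=\Delta+(\hat\beta_1-\hat\beta_{1r})(\hat\beta_1-\hat\beta_{1r})'/T_r .$$

The vector $\hat\beta_1-\hat\beta_{1r}$ has variance $\Sigma_{11}\Delta$ and is independent of $T_r\sim\Sigma_{11}\chi^2_{r-p}$. Hence $E(\Lambda\Omega\Lambda')=a\Delta$. The conditional mean $\alpha+\gamma\hat\beta_1$ of $\hat\theta_M$ has mean $\theta$ and variance $\gamma^2\Sigma_{11}G^{-1}$. This proves (5), and also $E(B_M)=a\lambda\sigma^2\Delta$.

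The residual sum of squares of $Y_2^*$ on $X$ exceeds that on $\tilde X$ by $\hat\gamma^{*2}T_n$. The first statement above, with $M=1$, gives

$$E(\hat\gamma^{*2}T_n\mid Y_1)=\gamma^2T_n+\sigma^2\{1+(1+\lambda)(T_n/T_r-1)\}.$$

Since $E(T_n/T_r-1)=(n-r)/(r-p-2)$, we obtain

$$E(W_M)=\Big[\Sigma_{22}+\sigma^2\frac{n-r}{n-p}\Big\{a(\lambda-1)+\frac2{r-p-2}\Big\}\Big]G^{-1},$$

and (6) follows. □

## APPENDIX B

PROOF OF LEMMA 3.1. Let $\|A\|_0=\min\{c\geq0:-cN_0\preceq A\preceq cN_0\}$. The map $\mathcal L$ preserves nonnegative definiteness, so (7) gives $\|\mathcal LA\|_0\le\rho\|A\|_0$. Thus $A$ in [C2] exists, is unique and is integrable. Because $N_0-\mathcal LN_0\succeq(1-\rho)N_0$, we have $s\le\|A\|_0/(1-\rho)$. Hence $U$ and $\Psi$ are integrable.

The terms in $s$ cancel in $(\Psi+\mathcal L\Psi)-(U-\mathcal LU)$, which therefore equals $A+\mathcal LA$. That is,

$$\hat V(Y^c_{(0)})+\mathcal L(U+\Psi)+\Psi=\tilde V+U.\tag{B.1}$$

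The rest of the proof uses only this identity. Since $\hat\theta(Y^*_{(k)})=\delta+u+v_k$, the statement about the conditional mean and (9) follow at once.

Given the data and all base imputations, $u+v_k$ has mean zero and variance $U+\Psi$. Also, $Y^c_{(k)}$ and $Y^c_{(0)}$ have the same distribution. Hence

$$E(W_M)=E\hat V(Y^c_{(0)})+E\mathcal L(U+\Psi).$$

By (B.1) and (8),

$$E(\hat V_M)=\operatorname{Var}(\delta)+E(U)+M^{-1}E(\Psi)=\operatorname{Var}(\hat\theta_M).\qquad\square$$

All the negative results involving $\tau$ rest on one inequality.

LEMMA B.1. *Suppose that a method satisfies* (3) *for the analysis* (2), *at $\beta=0$ and a given error distribution. Let $g\in\mathbb R^q$ be supported on $J$, and let $I$ contain $I_j$ whenever $g_j\ne0$. Put $w_k=Y^*_{(k)}g$ and $t_k=G^{-1}X'w_k$, and let $\bar t$ be the mean of the $t_k$. Let $t_0$ be the minimum norm least squares coefficient of $Yg$ on $X$ for the units outside $I$.*

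(i) *If $n\le\tau(I)<\infty$, then $E(\bar t'Ct_0)\ge0$, where $C=GG_I^{-1}G-G$.*

(ii) *If $\tau(I)>n$ and $Yg=0$ almost surely, then $Hw_k=0$ almost surely for every $k$.*

PROOF. Let $\omega=E(M^{-1}\sum_kw_k'Hw_k)/(n-p)$. Since $B_M\succeq0$, (3) implies

$$E(\bar t\bar t')\succeq\omega G^{-1}.\tag{B.2}$$

Suppose first that $G_I$ is nonsingular. Write $w_k=Xt_0+\hat e+d_k$, where $\hat e$ holds the least squares residuals outside $I$ and $d_k$ is supported on $I$. Then $X'd_k=G(t_k-t_0)$. Projecting $d_k$ on the covariates of the units in $I$ gives $\|d_k\|^2\ge d_k'XG_I^{-1}X'd_k$. Therefore

$$w_k'Hw_k=\|\hat e\|^2+d_k'Hd_k\ge(t_k-t_0)'C(t_k-t_0).$$

Now $C\succeq0$ and $\operatorname{trace}(CG^{-1})=\tau(I)-p$. Convexity and (B.2) give

$$(n-p)\omega\ge E(\bar t'C\bar t)-2E(\bar t'Ct_0)\ge\{\tau(I)-p\}\omega-2E(\bar t'Ct_0).$$

Thus $2E(\bar t'Ct_0)\ge\{\tau(I)-n\}\omega$, which proves (i). In (ii) we have $t_0=0$, so $\omega=0$.

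It remains to prove (ii) for singular $G_I$. Take $c\ne0$ with $x_i'c=0$ for all $i\in I$. As $w_k$ is supported on $I$, we have $c'Gt_k=0$. Then (B.2) forces $\omega=0$. □

PROOF OF THEOREM 3.1. (a) The map in (10) satisfies $\hat\theta(St)=t$. To compute $\mathcal LN_0$, let the $t_j$ be independent $N(0,G^{-1})$. Different columns of $St$ are independent with mean zero, and

$$E\{(St)_j'H(St)_j\}=E\{t_j'(GG_{I_j}^{-1}G-G)t_j\}=\tau(I_j)-p .$$

Hence

$$\mathcal LN_0=\operatorname{diag}\Big\{\frac{\tau(I_j)-p}{n-p}\Big\}\otimes G^{-1},\tag{B.3}$$

and (11) gives (7). Apply Lemma 3.1, using (12) when $\delta$ is linear.

(b) Suppose that $\tau(I_j)\ge n$ for some $j\in J$. Let unit $i$, with $x_i\ne0$, observe both $j$ and another variable $h$. Put $f=(G-G_{I_j})^{-1}x_i\ne0$. Let $z$ be $y_{ih}$ minus its least squares prediction from the other observed values of variable $h$, so that $E(z)=0$.

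Choose a linear unbiased $\delta$ whose $j$th block $\delta_j$ is the respondents' least squares estimator plus $zf$. Suppose that it is the conditional mean under an exact method. Take $\beta=0$, and let all errors vanish except $e_{ih}=\xi$ and $e_{ij}=\alpha\xi$, where $\xi=\pm1$ with equal probabilities. Apply Lemma B.1 with $g$ the $j$th unit vector and $I=I_j$. Then $t_0=\alpha\xi f$, and the conditional mean of $\bar t$ is $\delta_j=(1+\alpha)\xi f$.

If $\tau(I_j)<\infty$, then $C\succ0$ by (R). With $\alpha=-1/2$ we obtain $E(\bar t'Ct_0)=-f'Cf/4<0$, contrary to (i).

If $\tau(I_j)=\infty$, take $\alpha=0$. By (ii), $w_k=Xt_k$. This vector vanishes outside $I_j$, so $t_k=0$ by (R). That contradicts $\delta_j=\xi f\ne0$. □

## APPENDIX C

PROOF OF THEOREM 4.1. *Exactness.* Let $e_i^o=P_ie_i$ and $\zeta_l=\sum_{i\in F_l}L_ie_i^o$. Since $\sum_{i\in F_l}L_iZ_i=D/3$, we have $\delta-\theta=\zeta_1+\zeta_2+\zeta_3$. The bound on the condition number makes the $L_i$ bounded, so all moments used below exist.

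The vector $\zeta_l$ depends only on $F_l$ and $F_{l+1}$. It has mean zero given all data outside $F_l$, and $\zeta_{l+1}$ does not involve $F_l$. Thus $E(\zeta_l)=0$ and $E(\zeta_l\zeta_{l+1}')=0$. With three folds this covers every pair, so

$$\operatorname{Var}(\delta)=\sum_iE\{L_i\operatorname{Var}(e_i^o)L_i'\}.$$

Fix $i\in F_l$ and condition on $F_{l+1}$. Then $L_i$ and $b_{l+1}$ are constant, while $e_i^o$ and $b_{l+2}-\operatorname{vec}\beta$ are independent with mean zero. The product of residuals in (13) therefore has conditional mean $\operatorname{Var}(e_i^o)$. This proves (8).

*Convergence of $\delta$ and $\tilde V$.* From now on $c$ denotes a constant that may change from line to line. Let $\delta^\circ=\sum_iL_i^\circ y_i^o$ be the generalized least squares estimator with $\Sigma$ known, and put

$$\kappa_l=n\max_{i\in F_l}\|L_i-L_i^\circ\|.$$

We always have $\kappa_l\le cn^{1/4}$. For small $\epsilon>0$, [A2] gives $\kappa_l\le c\epsilon+o(1)$ on the event $\|K_l-\Sigma\|\le\epsilon$. By Chebyshev's inequality, the complement has probability $O(n^{-1})$. Hence $E(\kappa_l^2)\to0$. Conditioning on $F_{l+1}$ in each fold now gives $nE\|\delta-\delta^\circ\|^2\to0$.

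Replace $L_i$ by $L_i^\circ$ in (13). By the same conditioning, the expected norm of the change in $n\tilde V$ is at most

$$c\sum_lE\{(\kappa_l+\kappa_l^2)(1+\|b_{l+1}-\operatorname{vec}\beta\|)\}.$$

This tends to zero by the Cauchy–Schwarz inequality, since $\kappa_l\le cn^{1/4}$ and $E\|b_l-\operatorname{vec}\beta\|^2=O(n^{-1})$. Next replace both residuals by $e_i^o$, which changes $n\tilde V$ by $O(n^{-1/2})$ in $L^1$. Chebyshev's inequality for the resulting sum gives

$$nE\|\tilde V-V_{\rm obs}\|\to0.\tag{C.1}$$

*The calibration.* We use the following consequence of the Cauchy–Schwarz inequality.

(P) Property [A3] is preserved when the completed matrix is changed by a matrix whose expected sum of squared entries is $o(n)$.

By [A1] and [A2], the entries of $St$ are bounded by $c\|t\|$. Thus (P) applies to the centering in [C1], and $nE\|\hat V(Y^c_{(0)})-V_{\rm com}\|\to0$.

Also $\tau(I_j)=O(1)$ for $j\in J$. Hence (11) holds eventually, and (B.3) gives $\rho=O(n^{-1})$. The norm $\|\cdot\|_0$ is comparable to $n\|\cdot\|$. Writing $\Gamma=V_{\rm obs}-V_{\rm com}$ and using (C.1), we obtain

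$$nE\|A-\Gamma\|\to0.\tag{C.2}$$

By the Gauss–Markov theorem, $\Gamma=\operatorname{Var}\{\hat\theta(Y)-\delta^\circ\}$. In $t'\{\hat\theta(Y)-\delta^\circ\}$, a missing cell $(i,j)$ with $j\in J$ has coefficient $x_i'G^{-1}t_j$. Therefore

$$t'\Gamma t\ge\lambda_{\min}(\Sigma)\sum_{j\in J}t_j'G^{-1}G_{I_j}G^{-1}t_j\ge \|t\|^2/(cn).$$

Together with (C.2), this gives $P(s>0)\to0$.

Since $\Gamma\succeq0$, we have $s\le\|A-\Gamma\|_0/(1-\rho)$, and so $E(s)\to0$. Thus $nE(U)\to0$ and $nE\|\Psi-\Gamma\|\to0$, and (9) yields (14). Another application of (P), to the shift in [C4], gives the limit of $W_M$.

*The base method.* Compare the stated method with imputation from the conditional normal distribution at the true $(\beta,\Sigma)$, using the same standard normal draws. The rows of the latter matrix are independent, with mean $\beta'x_i$, covariance $\Sigma$ and bounded fourth moments. That matrix therefore satisfies [A3].

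The differences between corresponding rows have three parts.

1. The regression matrices formed from $K_l$ and $\Sigma$ differ. The difference is at most $cn^{1/4}$ and tends to zero in $L^2$, as $\kappa_l$ does. It multiplies $e_i^o$, which is independent of it.
2. The estimated mean contributes at most $cn^{1/4}\|b_{l+1}-\operatorname{vec}\beta\|$.
3. The square roots of the conditional covariances differ. The difference tends to zero in $L^2$, because $K_l$ is consistent and bounded in $L^2$.

Each part tends to zero in $L^2$ uniformly in $i$, so (P) applies. □

## APPENDIX D

Below, $\iota_j$ denotes the $j$th unit vector of $\mathbb R^q$.

PROOF OF THEOREM 5.1. (a) After interchanging $j$ and $h$ if necessary, choose $i\in I_h\setminus I_j$. Let $\beta=0$ and $e_m=\xi_m(\iota_j+\gamma\iota_h)$, where the $\xi_m$ are i.i.d. uniform on $\{-1,0,1\}$. Lemma B.1(ii), with $g=\iota_h-\gamma\iota_j$ and $I=I_j\cup I_h$, shows that the columns of a completed matrix satisfy $H(Y_h^*-\gamma Y_j^*)=0$ almost surely.

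With positive probability, $\xi_i=1$ and all other $\xi_m$ vanish. The observed data then consist of $y_{ij}=1$ and zeros, whatever the value of $\gamma$. Taking $\gamma=0$ and $\gamma=1$ shows that $HY_j^*=0$ for these data. Thus $Y_j^*=Xb$, where $x_i'b=1$ and $x_m'b=0$ for all other $m\notin I_j$. This contradicts (R).

(b) Let $\bar\delta$ be the conditional mean of $\hat\theta_M$ given the observed data. For conditionally i.i.d. imputations, $\operatorname{Var}(\hat\theta_M)=\operatorname{Var}(\bar\delta)+M^{-1}E(B_M)$. Exactness thus implies $E(W_M)\preceq\operatorname{Var}(\bar\delta)$.

Take $\beta=0$, and let the only nonzero error be $e_{ij}=\pm1$ in one observed cell with $j\in J$. Then $\bar\delta$ takes at most two values, so its variance has rank at most one. By (R), $HY_j^*\ne0$. The $j$th block of $E(W_M)$ is therefore a positive multiple of $G^{-1}$, which has rank $p\ge2$. This is a contradiction.

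(c) There is a vector $b\ne0$ with $x_m'b=0$ for all $m\notin I_j$, apart from at most one unit $i$. If there is no exception, $\beta_j$ is not identified.

Otherwise, consider the two error-free models with $\beta_j=\pm b$ and all other coefficients zero. An equal mixture of their observed data is the observed-data distribution for $\beta=0$ with the single error $e_{ij}=\pm x_i'b$. If a method is exact in the first two models, then in the third $E(\hat V_M)$ is the average of the two variances. The $j$th block of the true variance exceeds this average by $bb'$. □

PROOF OF THEOREM 5.2. *Sufficiency.* Let $m_j=|I_j|\ge1$ and $m_{jh}=|I_j\cap I_h|$, and note that $n\ge3$. Use mean imputation as the base method, the respondent means as $\delta$ and (12) as $\tilde V$. For the map (10),

$$(\mathcal LN)_{jh}=\ell_{jh}N_{jh},\qquad \ell_{jh}=\frac{nm_{jh}/(m_jm_h)-1}{n-1}\in(-1,1].$$

We have $\ell_{jh}=1$ exactly when $I_j$ and $I_h$ are the same single unit. With $R=\tilde V-\hat V(Y^c_{(0)})$, identity (B.1) becomes

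$$(1+\ell_{jh})\Psi_{jh}-(1-\ell_{jh})U_{jh}=R_{jh}.\tag{D.1}$$

Group the variables with $m_j=1$ according to their missing unit. Let $T$ be the respondents' matrix of centered cross-products for one group. The corresponding block of $R$ is

$$T\Big\{\frac1{(n-1)(n-2)}-\frac1{n(n-1)}\Big\}\succeq0 .$$

Define $\Psi$ and $U$ as follows.

- Put $U_{jj}=s$ for all $j$.
- Within each group, put $\Psi_{jh}=R_{jh}/2$, and $U_{jh}=0$ for $j\ne h$.
- For all other $j\ne h$, put $\Psi_{jh}=0$ and $U_{jh}=-R_{jh}/(1-\ell_{jh})$.
- For $m_j\ge2$, put $\Psi_{jj}=\{R_{jj}+(1-\ell_{jj})s\}/(1+\ell_{jj})$.

Then (D.1) holds. If $s$ is a large enough constant multiple of $\|R\|$, both matrices are nonnegative definite and integrable. The proof of Lemma 3.1 now applies.

*Necessity.* Suppose that variable $j$ is complete, that $I_h$ is nonempty and that an exact method exists. Let $y_m=\xi_m(\iota_j+\gamma\iota_h)$, where the $\xi_m$ are i.i.d. Bernoulli($\epsilon$). Both sides of each equation in (3) are polynomials in $\epsilon$, and we compare their linear terms.

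When all the data are zero, the estimator has conditional mean zero, by unbiasedness at $\epsilon=0$. Given that only $\xi_i$ equals one, let $\mu_i$ be the expected estimate of the $h$th mean. Let $\psi_i$ be the expected value of cell $(i,h)$, averaged over the imputations.

Unbiasedness gives $\sum_i\mu_i=\gamma$. The linear coefficient of the $(j,h)$ entry of $\operatorname{Var}(\hat\theta_M)$ is therefore $\sum_i\mu_i/n=\gamma/n$. The $(j,h)$ entry of $B_M$ is zero, and that of $E(W_M)$ has linear coefficient $\sum_i(\psi_i-\mu_i)/\{n(n-1)\}$. Exactness thus requires

$$\sum_i\psi_i=n\gamma\quad\text{for all }\gamma .$$

For $i\notin I_h$ we have $\psi_i=\gamma$. For $i\in I_h$ the observed data do not involve $\gamma$, so neither does $\psi_i$. The left side has slope $n-|I_h|<n$ in $\gamma$, which is a contradiction. □

## APPENDIX E

PROOF OF THEOREM 6.1. Let $J_0$ be the set of complete variables, which we may assume is nonempty. Take $\delta$ to be linear and unbiased, or as in (13). Take a base method whose imputed values have moments of all orders.

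For $j\in J$, regress the complete variables on the covariates within $I_j$. Let $R_j$ be the $n\times q_0$ matrix of residuals, with zero rows outside $I_j$. Let $\tilde\sigma_j$ be the usual unbiased estimator of $\Sigma_{J_0j}$ from the units outside $I_j$. After [C1], add to column $j$ of each centered matrix $Y^c$ the vector

$$(n-p)R_j(R_j'R_j)^{-1}d_j,\qquad d_j=\tilde\sigma_j-\hat\Sigma_{J_0j}(Y^c).\tag{E.1}$$

Since $X'R_j=0$ and $Y_{J_0}'R_j=R_j'R_j$, this leaves $\hat\theta$ unchanged and makes $\hat\Sigma_{J_0j}$ equal to $\tilde\sigma_j$.

The matrix $R_j'R_j$ is Wishart with at least $q_0+2$ degrees of freedom, so its inverse has moments of every order below $3/2$. By Hölder's inequality, (E.1) has finite second moments. The modified matrices therefore form a base method, and Theorem 3.1(a) gives exactness on the $(J,J)$ block. The $(J_0,J_0)$ block is the complete-data analysis and is exact.

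On the $(J_0,J)$ block, $B_M$ is zero. Also $E(W_M)$ equals $\Sigma_{J_0J}\otimes G^{-1}$ there, because $u+v_k$ has conditional mean zero. Under normality, $\hat\beta(Y)$ is a function of a complete sufficient statistic. It is therefore uncorrelated with $\delta-\hat\theta(Y)$, an unbiased estimator of zero. Hence

$$\operatorname{Cov}(\operatorname{vec}\hat\beta_{J_0},\hat\theta_M)=\operatorname{Cov}(\operatorname{vec}\hat\beta_{J_0},\delta)=\Sigma_{J_0J}\otimes G^{-1},$$

which proves exactness.

For the limit statements, use (13) and the base method of Theorem 4.1. Under normality, $P(\|K_l-\Sigma\|>\epsilon)$ decays faster than any power of $n$, and $K_l$ has bounded moments of all orders. The comparison at the end of Appendix C then holds in every $L^a$. Given $F_{l+1}$, the vector $\zeta_l$ is normal with variance $O(n^{-1/2})$, so $\delta\to\theta$ in every $L^a$ as well. Hence $d_j\to0$ in $L^4$.

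By [A2], $n(R_j'R_j)^{-1}$ is bounded in $L^2$ for large $n$. The expected squared length of (E.1) is therefore $o(n)$. By (P), the modified base method satisfies [A3], and Theorem 4.1 applies. □
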